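\documentclass[10pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\PK}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Geometric preferential attachment in compact metric spaces:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan's main theorem on geometric preferential attachment in a compact metric space asserts that the degree-weighted distribution of vertex locations converges weakly, and that the attachment probabilities are asymptotically those of a model with multiplicative fitness. We give a short proof of the second assertion, without the original Lipschitz hypothesis, and obtain the exact limiting degree distribution on every Borel set. The first assertion is false as stated, and we give a counterexample. What is true is that every limit point maximises an explicit concave functional, and that convergence holds if the maximiser is unique or the space is finite. The proof rests on two elementary inequalities for this functional.\\
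AMS 2010 Subject Classification: Primary 05C82, Secondary 60F15.\\
Key words and phrases: geometric preferential attachment; Lyapunov function; condensation.
\end{abstract}

\section{Introduction}

Flaxman, Frieze and Vera \cite{FFV} added geometry to the Barab\'asi--Albert model \cite{BA} by placing the vertices in a metric space and letting both degree and position influence the choice of neighbours. Jordan showed in \cite{J10} that, under a homogeneity assumption and conditions on the attractiveness function, the geometry does not affect the limiting degree distribution. In \cite{J13} he dropped homogeneity. The main theorem there, Theorem 1, has two parts. Part 1 says that the distribution $\delta_n$ of the location of a random edge end converges weakly. Part 2 says that a vertex at $x$ eventually attracts edges as if it had a fitness $\phi(x)$, in the sense of Borgs et al \cite{BCDR}. (Statements and their numbers are taken from the arXiv version of \cite{J13}.)

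The argument of \cite{J13} treats finite spaces by multidimensional stochastic approximation. It then couples the general process to a second graph process on a finite space with an extra point, analyses that process, and passes to a limit. Later work on local limits \cite{ABBP} and on sublinear attachment \cite{BBC} concerns finitely many types, and we know of no other proof for general spaces.

In this paper we work with the original process throughout. We average $\delta_n$ over the cells of a fine partition and follow a single real number, the value of a concave functional $L$ at the averaged measure. Slightly below the maximum of $L$, this number has an upward drift which does not deteriorate as the partition is refined, so the discretisation error can simply be absorbed. No separate finite theory, coupling or differential equation is needed. Beyond elementary inequalities, we use the convergence of $L^2$-bounded martingales, the strong law of large numbers and the semicontinuity of relative entropy.

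We prove part 2 of Jordan's theorem, and his two theorems on degree sequences, in full and under weaker hypotheses. We do not prove part 1 as stated, because it is false: a positive proportion of the edge ends can move back and forth for ever between two equally attractive places. We prove a corrected form, which gives convergence in all the examples of \cite{J13}.

Several ingredients come from earlier work. On a finite space $L$ is, up to an affine change, the Lyapunov function of \cite{J13}. The lower bound in Lemma \ref{two} is the inequality behind the EM algorithm \cite{DLR}, and Lemma \ref{max} and Proposition \ref{ident} follow familiar arguments for mixture likelihoods \cite{Lindsay}. Tracking the relative entropy from a fixed measure is a device used for recursive estimates of mixtures \cite{TMG}. Dereich and Ortgiese \cite{DO} used one-sided stochastic approximation on the cells of a partition for the fitness model, and Lemma \ref{cross} is a version of \cite[Lemma 2.6]{Pem}.

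\section{The model and results}\label{model}

Let $S$ be a compact metric space, $\mu$ a Borel probability measure on $S$, $m$ a positive integer and $\alpha:S\times S\to[0,\infty)$. The initial graph $G_0$ is finite and connected, with $e_0\geq1$ edges, and each of its vertices $v$ has a fixed location $X_v\in S$. Write $\F_n$ for the history up to time $n$. At time $n+1$ a vertex arrives at a location $X_{n+1}$ with law $\mu$, independent of $\F_n$, and is joined to vertices $V^{(n+1)}_1,\ldots,V^{(n+1)}_m$ of $G_n$. Given $\F_n$ and $X_{n+1}$ these are independent, and each equals $v$ with probability proportional to $\deg_{G_n}(v)\alpha(X_v,X_{n+1})$. Put
$$\delta_n(A)=\frac{1}{2(mn+e_0)}\sum_{v\in V(G_n):\,X_v\in A}\deg_{G_n}(v).$$

For a measure $\lambda$ we write $\lambda(f)=\int f\,d\lambda$, and $f\lambda$ for the measure with density $f$ relative to $\lambda$. Define
$$a_\lambda(y)=\int_S\alpha(x,y)\,d\lambda(x),\qquad \phi_\lambda(x)=\int_S\frac{\alpha(x,y)}{a_\lambda(y)}\,d\mu(y),$$
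the latter when $a_\lambda>0$ on $\supp\mu$. Then $\lambda(\phi_\lambda)=1$, and
\begin{equation}\label{choose}
\pr(V^{(n+1)}_\iota=v\mid\F_n)=\frac{\deg_{G_n}(v)}{2(mn+e_0)}\,\phi_{\delta_n}(X_v).
\end{equation}
We assume throughout that one of the following holds.
\begin{itemize}
\item[(A)] $\alpha$ is continuous and strictly positive.
\item[(B)] $S$ is finite and $a_{\delta_0}>0$ on $\supp\mu$.
\end{itemize}
Theorem 1 of \cite{J13} assumes (A) and also that $\log\alpha$ is Lipschitz. Case (B) allows $\alpha$ to vanish, as in the finite case of \cite{J13}; the condition on $a_{\delta_0}$ just says that the process is well defined.

Let $I$ be the set of locations of initial vertices outside $\supp\mu$, and let $K=\supp\mu\cup I$. The set $I$ is finite, often empty, and its points are isolated in $K$. Almost surely every $\delta_n$ lies in the set $\PK$ of probability measures on $K$, which is compact and metrisable in the weak topology. For $\lambda\in\PK$ define
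$$L(\lambda)=\int\log\frac{d\lambda}{d\mu}\,d\mu+\int\log a_\lambda\,d\mu\in[-\infty,\infty),$$
where $d\lambda/d\mu$ is the density of the absolutely continuous part of $\lambda$. Let $L^*=\sup_{\PK}L$ and $\M=\{\nu\in\PK:L(\nu)=L^*\}$.

\begin{thm}\label{overall}
The set $\M$ is non-empty, and $\phi_\nu$ is the same function $\phi$ for all $\nu\in\M$. Almost surely the following hold.
\begin{enumerate}
\item Every weak limit point of $(\delta_n)$ belongs to $\M$. If $\M$ has only one element, or if $S$ is finite, then $\delta_n$ converges weakly.
\item Uniformly in $v\in V(G_n)$,
$$\pr(V^{(n+1)}_\iota=v\mid\F_n)\,\frac{2(mn+e_0)}{\deg_{G_n}(v)}=\phi(X_v)+o(1).$$
\end{enumerate}
\end{thm}

In particular the fitness $\phi$ is deterministic, and any limit point of $(\delta_n)$ can be used to compute it. The maximisers can be recognised as follows.

\begin{prop}\label{ident}
A measure $\nu\in\PK$ belongs to $\M$ if and only if $a_\nu>0$ on $\supp\mu$, $\phi_\nu\leq2$ on $K$, and $(2-\phi_\nu)\nu=\mu$.
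\end{prop}

Thus each $\nu\in\M$ is the sum of $(2-\phi)^{-1}\mu$ and a \emph{condensate}, carried by the $\mu$-null set $Z=\{x\in K:\phi(x)=2\}$. So $\delta_n$ converges if the condensate has no mass or if $Z$ is a single point. The only thing that can fail to settle is the distribution of the condensate within $Z$, and this failure does occur.

\begin{thm}\label{counter}
There are a compact set $S\subset[-1,1]$ and a probability measure $\mu$ with support $S$ such that, for $\alpha(x,y)=1+8|x|$ and all initial vertices at $0$, almost surely $\delta_n$ does not converge weakly.
\end{thm}

Here $\alpha\geq1$ and $\log\alpha$ is Lipschitz, so this contradicts part 1 of \cite[Theorem 1]{J13}, even if the limit is allowed to be random.

The degree sequence is unaffected. Let $p^{(n)}_{d,A}$ be the proportion of vertices of $G_n$ that lie in $A$ and have degree $d$, and put
$$q_d(t)=\prod_{k=m}^d\frac{kt}{2+kt}\quad(d\geq m),\qquad q_{m-1}(t)=1.$$

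\begin{thm}\label{degrees}
For every Borel set $A\subseteq S$ and every $d\geq m$, almost surely
$$p^{(n)}_{d,A}\to\int_A\big(q_{d-1}(\phi(x))-q_d(\phi(x))\big)\,d\mu(x).$$
\end{thm}

For $t>0$ we have
$$q_{d-1}(t)-q_d(t)=\frac2t\,\frac{\Gamma(m+2/t)\Gamma(d)}{\Gamma(m)\Gamma(d+2/t+1)}.$$
Taking $A$ to be a point of a finite space gives Theorem 2 of \cite{J13}. Summing over degrees and using that $q_d$ is increasing gives the bounds in Theorem 3 of \cite{J13}.

Section \ref{lyap} collects the properties of $L$ that we need, and section \ref{conv} proves Theorem \ref{overall}. The other three results are proved in section \ref{rest}. We first look at some cases where $\M$ is a single point.

\subsection{Examples}

\subsubsection{Uniform measure}

Suppose, as in \cite{J10}, that the $\mu$-measure of a ball depends only on its radius and that $\alpha$ is a function of distance. Then $a_\mu$ is constant and $\phi_\mu=1$. Proposition \ref{ident} gives $\mu\in\M$, so $\phi=1$ and $\M=\{\mu\}$.

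\subsubsection{Preferential attachment with fitness}

Let $S\subset(0,\infty)$ and $\alpha(x,y)=x$, as in \cite{BCDR}. Then $\phi(x)$ is a constant multiple of $x$, so $Z$ has at most one point. Hence $\delta_n$ converges, whether or not there is a condensate.

\subsubsection{Finite spaces}

If $S$ is finite and $\mu$ charges every point, then $Z$ is empty. So $\delta_n$ converges to the deterministic limit $(2-\phi)^{-1}\mu$.

\section{The Lyapunov function}\label{lyap}

\subsection{Basic properties}

If $L(\lambda)$ is finite then $\mu\ll\lambda$ and, under either (A) or (B), $a_\lambda>0$ on $\supp\mu$.

\begin{lem}\label{max}
$L$ is upper semicontinuous, $L^*$ is finite and $\M$ is non-empty. The restriction of $a_\nu$ to $\supp\mu$, and hence the function $\phi_\nu$, is the same for all $\nu\in\M$.
\end{lem}

\begin{proof}
The first term of $L(\lambda)$ is minus the relative entropy of $\mu$ with respect to $\lambda$. On a Polish space, relative entropy is weakly lower semicontinuous in each argument \cite[Lemma 1.4.3]{DE}. The second term is continuous as a map into $[-\infty,\infty)$. So $L$ is upper semicontinuous and attains its maximum, which is finite because $L((\mu+\delta_0)/2)>-\infty$.

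Both terms of $L$ are concave. If $\nu,\nu'\in\M$, then $L((\nu+\nu')/2)\leq L^*$ and the strict concavity of the logarithm force $a_\nu=a_{\nu'}$ $\mu$-almost everywhere. By continuity they agree on $\supp\mu$.
\end{proof}

When $L(\lambda)$ is finite, put
$$\pi_\lambda=\mu+\phi_\lambda\lambda,\qquad s_\lambda=\frac{d\pi_\lambda}{d\lambda}=\frac{d\mu}{d\lambda}+\phi_\lambda .$$
The measure $\pi_\lambda$ has mass $2$. If $\delta_n=\lambda$, it gives the expected number of ends of a new edge in each set.

\begin{lem}\label{two}
Suppose that $L(\lambda)$ is finite and that $\sigma=f\lambda\in\PK$ with $f$ bounded. Then
$$\pi_\lambda(\log f)\leq L(\sigma)-L(\lambda)\leq\sigma(s_\lambda)-2 .$$
\end{lem}

\begin{proof}
The probability measures $\kappa_y=\alpha(\cdot,y)\lambda/a_\lambda(y)$ satisfy $\int\kappa_y\,d\mu(y)=\phi_\lambda\lambda$, and
$$L(\sigma)-L(\lambda)=\mu(\log f)+\int\log\kappa_y(f)\,d\mu(y).$$
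Jensen's inequality $\log\kappa_y(f)\geq\kappa_y(\log f)$ gives the lower bound. Using $\log t\leq t-1$ in both terms gives the upper bound $\pi_\lambda(f)-2=\sigma(s_\lambda)-2$.
\end{proof}

\subsection{Approximating $S$}

An \emph{$\eps$-partition} is a finite partition of $K$ into Borel cells of diameter at most $\eps$ such that
\begin{itemize}
\item each cell is a single point of $I$, or a subset of $\supp\mu$ of positive $\mu$-measure;
\item $\alpha(x,y)\leq e^\eps\alpha(x',y)$ for all $y$, whenever $x$ and $x'$ lie in the same cell.
\end{itemize}
If $S$ is finite, the singletons form a $0$-partition. Under (A) there is an $\eps$-partition for every $\eps>0$. Indeed, take a maximal $r$-separated subset of $\supp\mu$ and assign each point of $\supp\mu$ to the nearest member, breaking ties in a fixed order. Each cell has diameter at most $2r$ and contains a non-empty relatively open subset of $\supp\mu$. As $\log\alpha$ is uniformly continuous, a small $r$ will do.

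Given an $\eps$-partition and $\lambda\in\PK$, let the \emph{average} $\bar\lambda$ equal $\lambda(C)\mu(\,\cdot\mid C)$ on each cell $C\subseteq\supp\mu$, and equal $\lambda$ on $I$. Averaging moves mass only within cells, and by Jensen's inequality on each cell it does not decrease the first term of $L$. Therefore
\begin{equation}\label{avg}
a_{\bar\lambda}\geq e^{-\eps}a_\lambda,\qquad L(\bar\lambda)\geq L(\lambda)-\eps .
\end{equation}

The next lemma supplies a constant that does not depend on the partition to be used later.

\begin{lem}\label{dom}
For every sufficiently small $\eta>0$ there is $B<\infty$ with the following property. If $\lambda\in\PK$ satisfies $\lambda\geq\mu/3$ and $L(\lambda)\geq L^*-3\eta$, then there is $\sigma\in\PK$ with $\sigma\leq B\lambda$ and $L(\sigma)\geq L^*-\eta$.
\end{lem}

\begin{proof}
We claim that there is $\theta>0$ such that, whenever $L(\lambda)\geq L^*-\theta$, some $\nu\in\M$ gives no mass to the set $\{x\in I:\lambda(\{x\})<\theta\}$. (This is trivial if $I$ is empty.) Otherwise take a counterexample $\lambda_k$ for each $\theta=1/k$. Along a subsequence the set in question is a fixed $J\subseteq I$, and $\lambda_k$ converges to some $\nu$. Then $\nu\in\M$ by semicontinuity, and $\nu(J)=0$ because the points of $J$ are isolated. This contradicts the choice of $\lambda_k$.

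Now let $3\eta\leq\theta$. Fix an $\eta$-partition, and let $c$ be the least $\mu$-measure of a cell in $\supp\mu$. Given $\lambda$, take $\nu$ from the claim and put $\sigma=\bar\nu$. Then $L(\sigma)\geq L^*-\eta$ by \eqref{avg}. Also $\sigma\leq\mu/c\leq3\lambda/c$ on $\supp\mu$, and $\sigma\leq\lambda/\theta$ on $I$.
\end{proof}

\section{Convergence}\label{conv}

\subsection{Analysis of the averaged process}\label{process}

Fix an $\eps$-partition, and let $Y_n(C)=2(mn+e_0)\delta_n(C)$ be the total degree in the cell $C$. Every arrival in $C$ adds at least $m$ to this, so by the strong law $\liminf\delta_n(C)\geq\mu(C)/2$ almost surely. Hence $\lambda_n:=\bar\delta_n$ satisfies $\lambda_n\geq\mu/3$ for all large $n$.

We consider only times $n\geq\tau$, where $\tau$ is the almost surely finite stopping time at which every cell first has positive degree. Then $L_n:=L(\lambda_n)$ is finite. Write $\pi_n$ and $s_n$ for $\pi_{\lambda_n}$ and $s_{\lambda_n}$, and put $\gamma_n=m/(mn+e_0)$. We have
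$$\lambda_{n+1}=f_n\lambda_n,\qquad f_n=\frac{1+r_n}{1+\gamma_n},\qquad\text{where } r_n=\frac{Y_{n+1}(C)-Y_n(C)}{Y_n(C)}\text{ on }C.$$
For $x,x'\in C$, the definition of an $\eps$-partition and \eqref{avg} give $\phi_{\delta_n}(x')\geq e^{-2\eps}\phi_{\lambda_n}(x)$. Also $d\mu/d\lambda_n=\mu(C)/\delta_n(C)$ on $C$. So by \eqref{choose}, for $x\in C$,
$$\E(r_n(x)\mid\F_n)=\frac{\gamma_n}{2}\,\frac{\mu(C)+\int_C\phi_{\delta_n}\,d\delta_n}{\delta_n(C)}\geq\beta\gamma_ns_n(x),\qquad\text{where }\beta=\tfrac12e^{-2\eps}.$$
Setting $\xi_n=\log(1+r_n)-\E(r_n\mid\F_n)$, which is constant on cells, we obtain
\begin{equation}\label{key}
\log f_n\geq\xi_n+\gamma_n(\beta s_n-1)\qquad\text{on }K.
\end{equation}

\begin{lem}\label{noise}
If $\omega_n$ is an $\F_n$-measurable measure on $K$ of mass at most $2$ for each $n$, then $\sum_{n\geq\tau}\omega_n(\xi_n)$ converges almost surely.
\end{lem}

\begin{proof}
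It is enough to consider one cell $C$. The positive integer $Y_n(C)$ increases by at most $2m$ at each step and leaves each value at most once. So on $C$ we have the deterministic bound
$$\sum_{n\geq\tau}r_n^2\leq4m^2\sum_{j\geq1}j^{-2}.$$
Thus $\sum_{n\geq\tau}\omega_n(C)(r_n-\E(r_n\mid\F_n))$ is an $L^2$-bounded martingale, and converges. Since $0\leq r_n-\log(1+r_n)\leq r_n^2$, replacing the first $r_n$ by $\log(1+r_n)$ adds an absolutely convergent series.
\end{proof}

We will also use a simple fact about real sequences.

\begin{lem}\label{cross}
Let $\ell<\ell'$, and suppose that $\sum\zeta_n$ converges and $\liminf(b_{n+1}-b_n)\geq0$. Suppose that $b_{n+1}-b_n\geq\zeta_n$ for all large $n$ with $b_n\in[\ell,\ell']$. If $b_n>\ell'$ infinitely often, then $b_n\geq\ell$ for all large $n$.
\end{lem}

\begin{proof}
Otherwise there are arbitrarily large $i<j$ with $b_i>\ell'$, $b_j<\ell$ and $b_n\in[\ell,\ell']$ for $i<n<j$. Then $\ell-\ell'>b_j-b_i\geq(b_{i+1}-b_i)+\sum_{i<n<j}\zeta_n\geq-o(1)$, which is impossible.
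\end{proof}

\begin{prop}\label{main}
Let $\eta$ and $B$ be as in Lemma \ref{dom}, and let $\eps\leq\eta$ be so small that
$$\beta(2+\eta)>1\qquad\text{and}\qquad\beta(4+\eta^2/B)\geq2 .$$
Then, almost surely, $L_n\geq L^*-3\eta$ for all large $n$.
\end{prop}

\begin{proof}
We first show that $L_n>L^*-2\eta$ infinitely often. Fix $\nu\in\M$ and put $\sigma=\bar\nu$, so that $L(\sigma)\geq L^*-\eta$ and $\sigma$ has a bounded density relative to each $\lambda_n$. If $L_n\leq L^*-2\eta$ for all large $n$, then the upper bound in Lemma \ref{two} gives $\sigma(s_n)\geq2+\eta$ for these $n$. By \eqref{key},
$$\sigma(\log f_n)\geq\sigma(\xi_n)+\gamma_n\big(\beta(2+\eta)-1\big),$$
and so $\sum_n\sigma(\log f_n)=+\infty$ by Lemma \ref{noise}. But the partial sums of this series are $\sum_C\sigma(C)\log(\delta_n(C)/\delta_\tau(C))$, which are bounded above.

We next show that $L_n$ cannot keep falling back. The lower bound in Lemma \ref{two} and \eqref{key} give
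\begin{equation}\label{drift}
L_{n+1}-L_n\geq\pi_n(\log f_n)\geq\pi_n(\xi_n)+\gamma_n\big(\beta\lambda_n(s_n^2)-2\big).
\end{equation}
Suppose that $n$ is large and $L_n\in[L^*-3\eta,L^*-2\eta]$. Now take $\sigma\leq B\lambda_n$ from Lemma \ref{dom}. The upper bound in Lemma \ref{two} gives $\sigma(s_n-2)\geq\eta$. By Cauchy--Schwarz and $\lambda_n(s_n)=2$,
$$\eta^2\leq\sigma\big((s_n-2)^2\big)\leq B\lambda_n\big((s_n-2)^2\big)=B\big(\lambda_n(s_n^2)-4\big).$$
So for such $n$, \eqref{drift} and the choice of $\eps$ yield $L_{n+1}-L_n\geq\pi_n(\xi_n)$, and $\sum\pi_n(\xi_n)$ converges by Lemma \ref{noise}. Finally, for every $n\geq\tau$ we have $\log f_n\geq-\gamma_n$, and hence $L_{n+1}-L_n\geq-2\gamma_n$. Lemma \ref{cross} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{overall}}

The first sentence of the theorem is contained in Lemma \ref{max}. For each large integer $k$ apply Proposition \ref{main} with $\eta=1/k$, and work on the almost sure event where all its conclusions hold. Let $\nu$ be a limit point of $(\delta_n)$. Choose $n_k\to\infty$ such that $\delta_{n_k}\to\nu$ and the average of $\delta_{n_k}$ over the $k$th partition has $L$-value at least $L^*-3/k$. The cells of that partition have diameter at most $1/k$, so these averages also converge to $\nu$. By semicontinuity $\nu\in\M$. If $\M$ has one element, compactness of $\PK$ gives convergence.

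The map $\lambda\mapsto a_\lambda$ is continuous from $\PK$ to the uniform norm, because $\alpha$ is uniformly continuous. By Lemma \ref{max}, all limit points of $(\delta_n)$ give the same strictly positive continuous function on $\supp\mu$. So $a_{\delta_n}$ converges to that function uniformly on $\supp\mu$, and $\phi_{\delta_n}\to\phi$ uniformly on $S$. Together with \eqref{choose}, this proves part 2.

It remains to prove convergence when $S$ is finite and $\M$ may have several elements, which can happen only if $I$ is non-empty. Use the partition into singletons, so that $\lambda_n=\delta_n$ and $\beta=1/2$. Almost surely $\sum_n\xi_n(x)$ converges for every $x\in K$. On this event take a limit point $\nu\in\M$, and let
$$H_n=\sum_{x\in K}\nu(\{x\})\log\frac{\nu(\{x\})}{\delta_n(\{x\})}\geq0 .$$
Lemma \ref{two} gives $\nu(s_n)\geq2$, so \eqref{key} gives $H_{n+1}-H_n=-\nu(\log f_n)\leq-\nu(\xi_n)$. Hence $H_n$ converges. It tends to $0$ along a subsequence, so $H_n\to0$ and $\delta_n\to\nu$. \qed

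\section{Limit points and degree sequences}\label{rest}

\subsection{Proof of Proposition \ref{ident}}

Let $\nu\in\M$, and let $g$ be bounded and measurable with $\nu(g)=0$. Lemma \ref{two} gives $\pi_\nu(\log(1+tg))\leq0$ for all small $t$ of either sign, so $\pi_\nu(g)=0$. Hence $\pi_\nu=2\nu$, that is, $(2-\phi)\nu=\mu$. Next let $\nu_t$ be the sum of $(1-t)\nu$ and an atom of mass $t$ at $x\in K$. As $t\downarrow0$,
$$0\geq L(\nu_t)-L(\nu)\geq\log(1-t)+\int\log\Big(1-t+t\,\frac{\alpha(x,y)}{a_\nu(y)}\Big)d\mu(y)=t(\phi(x)-2)+O(t^2),$$
so $\phi(x)\leq2$.

Conversely, if $\nu$ satisfies the stated conditions then $d\nu/d\mu=(2-\phi_\nu)^{-1}$ $\mu$-almost everywhere, and $L(\nu)$ is finite. For any $\lambda\in\PK$, the inequality $\log t\leq t-1$ gives
\begin{align*}
L(\lambda)-L(\nu)&=\int\log\Big((2-\phi_\nu)\frac{d\lambda}{d\mu}\Big)d\mu+\int\log\frac{a_\lambda}{a_\nu}\,d\mu\\
&\leq\lambda(2-\phi_\nu)-1+\lambda(\phi_\nu)-1=0.\tag*{\qed}
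\end{align*}

\subsection{Proof of Theorem \ref{degrees}}

Suppose that $\psi\leq\phi\leq\psi'$ on $A$, for constants $\psi,\psi'\geq0$. Let $T_n(d)$ count the non-initial vertices of $G_n$ in $A$ with degree at most $d$, and put $w_n(d)=\mu(A)-T_n(d)/n$. We show by induction on $d$ that, almost surely,
\begin{equation}\label{sandwich}
\mu(A)q_d(\psi)\leq\liminf_n w_n(d)\leq\limsup_n w_n(d)\leq\mu(A)q_d(\psi').
\end{equation}
This is clear for $d=m-1$, so let $d\geq m$.

We saw in the proof of Theorem \ref{overall} that $a_{\delta_n}$ is eventually bounded away from zero on $\supp\mu$. So, given $\F_n$, a vertex of degree at most $d$ receives two or more edges with probability $O(n^{-2})$. By part 2 of that theorem, a vertex $v$ of degree $d$ receives an edge with probability $(d\phi(X_v)+o(1))/(2n)$. Both estimates are uniform in the vertex. It follows that
$$w_{n+1}(d)-w_n(d)=\frac1{n+1}\Big(\frac{du_n}{2}\big(w_n(d-1)-w_n(d)\big)-w_n(d)+o(1)\Big)+\zeta_n .$$
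Here $u_n\in[\psi,\psi']$ is the mean of $\phi(X_v)$ over the vertices counted by $T_n(d)-T_n(d-1)$, or $\psi$ if there are none. The $\zeta_n$ are martingale differences bounded by a constant times $1/n$, so $\sum\zeta_n$ converges almost surely.

Since $w_n(d-1)\geq w_n(d)$, the induction hypothesis shows that the large bracket is at least
$$(1+d\psi/2)\big(\mu(A)q_d(\psi)-w_n(d)\big)-o(1).$$
Take $\ell<\ell'<\mu(A)q_d(\psi)$. The bracket exceeds a positive constant whenever $n$ is large and $w_n(d)\leq\ell'$. As $\sum1/n$ diverges, $w_n(d)>\ell'$ infinitely often, and Lemma \ref{cross} gives $w_n(d)\geq\ell$ eventually. This proves the lower bound in \eqref{sandwich}. The same argument for $-w_n(d)$, with $\psi'$ in place of $\psi$, proves the upper bound.

Now split $A$ into finitely many Borel sets on each of which $\phi$ varies by at most $1/k$, apply \eqref{sandwich} to each, and let $k\to\infty$. This gives $w_n(d)\to\int_Aq_d(\phi)\,d\mu$. Finally, $p^{(n)}_{d,A}=w_n(d-1)-w_n(d)+o(1)$. \qed

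\subsection{Proof of Theorem \ref{counter}}

We place ever rarer and more attractive locations alternately near $-1$ and near $1$, so that each in turn captures a fixed share of the edge ends. Let
$$x_j=(-1)^j(1-2^{-j})\quad(j\geq0),\qquad S=\{x_j:j\geq0\}\cup\{-1,1\},$$
and write $h_j=1+8|x_j|=9-8\cdot2^{-j}$. We will choose integers $1=N_0<N_1<\cdots$ inductively and put $p_j=4^{-j}/(32N_{j-1})$ for $j\geq1$.

Suppose that $N_0,\ldots,N_{k-1}$ have been chosen. Let $\mu_k$ give mass $p_j$ to $x_j$ for $1\leq j\leq k$, and the remaining mass to $x_0=0$. Consider the process with location law $\mu_k$ on $\{x_0,\ldots,x_k\}$. By Theorem \ref{overall} and Proposition \ref{ident}, $\delta_n$ converges almost surely to $\nu_k=(2-\phi)^{-1}\mu_k$. Here $\phi(x_j)$ is proportional to $h_j$ and $\phi(x_k)\leq2$, so for $j<k$
$$\nu_k(\{x_j\})\leq\mu_k(\{x_j\})\,\frac{h_k}{2(h_k-h_j)} .$$
For $j=0$ this is at most $5/8$, since $h_0=1$ and $h_k\geq5$. For $1\leq j<k$ we have $h_k-h_j\geq4\cdot2^{-j}$ and $h_k\leq9$, so it is at most $2^{j+1}p_j\leq2^{-j}/16$. These latter bounds sum to less than $1/16$. Hence $\nu_k(\{x_k\})\geq5/16$, and
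$$(-1)^k\int x\,d\nu_k(x)\geq\frac12\cdot\frac5{16}-\frac1{16}>\frac1{16}.$$
We can therefore choose $N_k>N_{k-1}$ so that the event
$$E_k=\Big\{(-1)^k\int x\,d\delta_{N_k}(x)>\frac1{16}\Big\}$$
has probability at least $1-2^{-k}$ for this process.

Let $\mu$ give mass $p_j$ to $x_j$ for every $j\geq1$, and the remaining mass to $0$. Its support is $S$. The total variation distance between $\mu$ and $\mu_k$ is $\sum_{j>k}p_j\leq2^{-k}/N_k$. So the processes with location laws $\mu$ and $\mu_k$ can be made to agree up to time $N_k$ with probability at least $1-2^{-k}$. Under $\mu$, therefore, $E_k$ fails with probability at most $2^{1-k}$. By the Borel--Cantelli lemma, almost surely $E_k$ holds for all large $k$, and then $\int x\,d\delta_n(x)$ does not converge. \qed

\medskip
The conflict with \cite{J13} can be traced to the proof of Proposition 8 there, which bounds the limiting mass $\nu_0$ of the extra point in the coupled process. With $\phi_0$ the fitness of that point and $t=\inf\alpha/\sup\alpha$, the bound $\phi_0\leq2/(1+t)$ is deduced from $\phi_0(\nu_0+t(1-\nu_0))\leq1$ and $\nu_0\leq1/2$. The factor multiplying $\phi_0$ increases with $\nu_0$, so this deduction would need $\nu_0\geq1/2$ instead.

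\begin{thebibliography}{99}

\bibitem{ABBP}
N.~Antunes, S.~Banerjee, S.~Bhamidi, and V.~Pipiras.
\newblock Attribute network models, stochastic approximation, and network sampling.
\newblock arXiv:2304.08565.

\bibitem{BA}
A.-L.~Barab\'asi and R.~Albert.
\newblock Emergence of scaling in random networks.
\newblock {\em Science}, 286:509--512, 1999.

\bibitem{BBC}
A.~Ben-Hamou, N.~Broutin, and C.~Cazaux.
\newblock Sublinear multi-type preferential attachment.
\newblock arXiv:2611.06904, 2026.

\bibitem{BCDR}
C.~Borgs, J.~Chayes, C.~Daskalakis, and S.~Roch.
\newblock First to market is not everything: an analysis of preferential attachment with fitness.
\newblock In {\em STOC'07}, pages 135--144. ACM, 2007.

\bibitem{DLR}
A.~P. Dempster, N.~M. Laird, and D.~B. Rubin.
\newblock Maximum likelihood from incomplete data via the EM algorithm.
\newblock {\em J. Roy. Statist. Soc. Ser. B}, 39:1--38, 1977.

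\bibitem{DO}
S.~Dereich and M.~Ortgiese.
\newblock Robust analysis of preferential attachment models with fitness.
\newblock {\em Combin. Probab. Comput.}, 23:386--411, 2014.

\bibitem{DE}
P.~Dupuis and R.~S. Ellis.
\newblock {\em A Weak Convergence Approach to the Theory of Large Deviations}.
\newblock Wiley, 1997.

\bibitem{FFV}
A.~D. Flaxman, A.~M. Frieze, and J.~Vera.
\newblock A geometric preferential attachment model of networks.
\newblock {\em Internet Math.}, 3:187--205, 2006.

\bibitem{J10}
J.~Jordan.
\newblock Degree sequences of geometric preferential attachment graphs.
\newblock {\em Adv. Appl. Prob.}, 42:319--330, 2010.

\bibitem{J13}
J.~Jordan.
\newblock Geometric preferential attachment in non-uniform metric spaces.
\newblock {\em Electron. J. Probab.}, 18(8):1--15, 2013. arXiv:1208.4938.

\bibitem{Lindsay}
B.~G. Lindsay.
\newblock The geometry of mixture likelihoods: a general theory.
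\newblock {\em Ann. Statist.}, 11:86--94, 1983.

\bibitem{Pem}
R.~Pemantle.
\newblock A survey of random processes with reinforcement.
\newblock {\em Probability Surveys}, 4:1--79, 2007.

\bibitem{TMG}
S.~T. Tokdar, R.~Martin, and J.~K. Ghosh.
\newblock Consistency of a recursive estimate of mixing distributions.
\newblock {\em Ann. Statist.}, 37:2502--2522, 2009.

\end{thebibliography}
\end{document}
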